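\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfz}{\mathbf{z}}

\begin{document}

\title[Rado numbers for sums of unit fractions]{On the growth of Rado numbers for sums of unit fractions}
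\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
What is the least $N = f_r(k)$ for which every $r$-colouring of $\{1, \dotsc, N\}$ contains a monochromatic solution of $1/x_1 + \dotsb + 1/x_k = 1/y$?
Gaiser asked whether $f_2(k)$ has order $k^2$.
We show that, for large $k$, it equals $3k^2$ unless $k$ is a power of an odd prime, and that it is always $3k^2 + O(k)$.
For each fixed $r \geq 3$, we prove that $f_r(k)$ is $k^r$ up to a power of $\log k$, and that such a power cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}

A basic quantitative problem in arithmetic Ramsey theory is to decide how long an interval must be before all of its $r$-colourings contain a monochromatic solution of a given equation.
The least such length is the \emph{Rado number} of the equation.
For $x_1 + \dotsb + x_k = y$ it is finite by theorems of Schur~\cite{Schur} and Rado~\cite{Rado}, and we denote it by $R_r(k)$.
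Beutelspacher and Brestovansky~\cite{BB} showed that $R_2(k) = k^2 + k - 1$, and Boza, Mar\'in, Revuelta and Sanz~\cite{BMRS} showed that $R_3(k) = k^3 + 2k^2 - 2$.

Nonlinear equations are much less well understood.
Erd\H{o}s and Graham~\cite{EG} asked whether every finite colouring of the positive integers contains a monochromatic solution of $1/x_1 + 1/x_2 = 1/y$.
In 1991, Brown and R\"odl~\cite{BR} and Lefmann~\cite{Lefmann} proved that it does, and that the same holds for
\begin{equation}
\label{eq:main}
    \frac{1}{x_1} + \dotsb + \frac{1}{x_k} = \frac{1}{y}
\end{equation}
for every $k \geq 2$.
Write $f_r(k)$ for the $r$-colour Rado number of \eqref{eq:main}, where the $x_i$ need not be distinct.
Myers and Parrish~\cite{MP} computed some small values.
Our interest is in the growth of $f_r(k)$ when $r$ is fixed and $k$ tends to infinity.

The known upper bounds for general $k$ pass through the linear equation.
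If every $r$-colouring of a finite set $A$ has a monochromatic solution of $x_1 + \dotsb + x_k = y$, then the map $a \mapsto \lcm(A)/a$ shows that $f_r(k) \leq \lcm(A)$.
Taking $A$ to be an interval gives a bound that is exponential in $R_r(k)$.
Brown and R\"odl~\cite{BR} obtained $f_2(k) = O(k^6)$, and Gaiser~\cite{Gaiser} used carefully chosen sets $A$ to prove that
\begin{equation*}
    f_2(k) = O(k^3) \qquad \text{and} \qquad f_3(k) = O(k^{43}).
\end{equation*}
We know of no polynomial bound in the literature for $r \geq 4$.

In the other direction, every solution of \eqref{eq:main} satisfies
\begin{equation}
\label{eq:max}
    \max\{x_1, \dotsc, x_k\} \geq ky,
\end{equation}
so an interval $[m, km)$ contains no solution.
Giving each interval $[k^{i-1}, k^i)$ its own colour shows that $f_r(k) \geq k^r$.
Gaiser~\cite{Gaiser} recorded this bound and asked whether $f_2(k) = \Theta(k^2)$.
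Gaiser and Ramezanpour~\cite{GR} recently improved it to $(2^r - 1)k^r$ for $k \geq 3$.
They also showed that $f_2(k) = 3k^2$ when $k = 3 \cdot 2^m$ with $m \geq 1$, and that $f_2(k) > 3k^2$ when $k$ is a power of an odd prime.
An off-diagonal variant is studied in~\cite{GZ}.
Our first theorem says that $r$ is the correct exponent for every number of colours.

\begin{theorem}
\label{thm:upper}
For each $r \geq 2$ and all sufficiently large $k$,
\begin{equation*}
    f_r(k) \leq k^r (\log k)^{25r^2}.
\end{equation*}
\end{theorem}

The proof adapts an idea of Arag\~ao, Chapman, Ortega and Souza~\cite{ACOS}, who counted monochromatic solutions of $xy = z$.
They replace a single geometric progression by a very large family of them, record how each progression is coloured, and build a solution out of several progressions with the same record.
The length of the progressions determines the exponent, and their number has no effect on it.
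We use a family of progressions indexed by primes of polylogarithmic size.
Its least common multiple is larger than any power of $k$, but this does no harm, since we solve \eqref{eq:main} inside the family directly and pay only for its largest element.

For two colours we answer Gaiser's question, and find the exact value for almost every $k$.

\begin{theorem}
\label{thm:two}
Let $k \geq 2^{15}$.
If $k$ is not a power of an odd prime, then
\begin{equation*}
    f_2(k) = 3k^2.
\end{equation*}
If $k$ is a power of an odd prime, then $3k^2 < f_2(k) \leq 3k^2 + 27k$.
\end{theorem}

The lower bounds here are those of~\cite{GR}.
They come from colouring $[3, 3k)$ blue and the rest of $[1, 3k^2)$ red.
As in~\cite{ACOS}, the matching bound goes through a stability statement.
Ours says that a nearly extremal colouring retains a long monochromatic piece of this blue interval.

\begin{theorem}
\label{thm:stability}
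Let $k \geq 2^{15}$ and $11k^2/4 \leq N \leq 3k^2 + 27k$.
If a $2$-colouring of $\{1, \dotsc, N\}$ has no monochromatic solution of \eqref{eq:main}, then $k$, $2k$ and all the numbers $3t$, $4t$, $6t$ with $1 \leq t \leq N/(12k)$ have the same colour.
\end{theorem}

Theorem~\ref{thm:two} and the formula for $R_3(k)$ might suggest that $f_r(k)$ always has order $k^r$.
Our last result shows that this fails as soon as there are three colours.

\begin{theorem}
\label{thm:lower}
For each $r \geq 3$ and all sufficiently large $k$,
\begin{equation*}
    f_r(k) \geq k^r \left\lfloor \frac{\log k}{r \log\log k} \right\rfloor^{r-2}.
\end{equation*}
\end{theorem}

Together, Theorems~\ref{thm:upper} and~\ref{thm:lower} give $f_r(k) = k^r (\log k)^{\Theta_r(1)}$ for every $r \geq 3$.

\subsection*{Notation}

We write $[N] = \{1, \dotsc, N\}$, and logarithms are natural.
Implicit constants may depend on $r$.
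A \emph{solution} always means a solution of \eqref{eq:main}, and a colouring is \emph{valid} if it has no monochromatic solution.
When $1/x$ occurs in a sum, we refer to the colour of $x$ as the colour of that term.

\subsection*{Structure}

We prove Theorem~\ref{thm:upper} in \S\ref{sec:general}.
In \S\ref{sec:two} we turn to two colours, proving Theorem~\ref{thm:stability} and the upper bounds in Theorem~\ref{thm:two}.
The colourings behind all the lower bounds are given in \S\ref{sec:colourings}, and \S\ref{sec:remarks} lists some questions that remain open.

\section{Monochromatic sums of reciprocals}
\label{sec:general}

Fix $r \geq 2$ and put
\begin{equation*}
    B = 2^{r+1} \prod_{g=1}^{r} (2^g - 1).
\end{equation*}
We shall find a monochromatic solution in the union of the sets
\begin{equation*}
    M_p = \{ 2^j B^i p : 0 \leq i \leq I, \ 0 \leq j \leq r \},
\end{equation*}
where $p$ runs over the primes in an interval $[P, 2P]$.
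Here $P$ will be a power of $\log k$, and $B^I$ will be slightly larger than $k^r$.
We call $i$ the \emph{level} of $2^j B^i p$.

The plan is to pick three levels on which the same colour appears.
The lowest supplies $y$.
The middle one supplies fewer than $k$ terms, and the highest brings the number of terms up to $k$.
The difficulty is that the highest level may be so distant that $k$ of its terms are worth far less than one middle term.
The middle terms must then approximate $1/y$ extremely well, and we achieve this by using many primes $p$ at once.
The factors $2^j$ serve to remove congruence obstructions.

It is convenient to describe a solution by the multiplicities of its denominators.
Given positive integers $d_1, \dotsc, d_n$ and $y$, call $\bfa \in \mathbb{R}^n$ a \emph{relation} if $\sum_i a_i/d_i = 0$, and a \emph{weighting} if
\begin{equation*}
    \sum_{i=1}^n \frac{a_i}{d_i} = \frac{1}{y} \qquad \text{and} \qquad \sum_{i=1}^n a_i = k.
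\end{equation*}
A weighting by non-negative integers gives a solution.
The following standard rounding argument lets us treat integrality and positivity separately.

\begin{lemma}
\label{lem:round}
Let $\Delta \geq 1$, and suppose that
\begin{enumerate}
    \item the space of relations is spanned by integer vectors of $\ell^1$-norm at most $\Delta$;
    \item there is a weighting by integers;
    \item there is a weighting by real numbers, all of which are at least $2n\Delta^2$.
\end{enumerate}
Then there is a weighting by non-negative integers.
\end{lemma}

\begin{proof}
Write $\sigma(\bfa) = \sum_i a_i$, and let $\bfb_1, \dotsc, \bfb_{n-1}$ be a basis of the relations chosen from the vectors in (i).
If $\sigma$ vanishes on this basis, put $\bfc_i = \bfb_i$.
Otherwise we may assume that $\sigma(\bfb_1) \neq 0$, and we put $\bfc_i = \sigma(\bfb_1)\bfb_i - \sigma(\bfb_i)\bfb_1$.
In both cases the $\bfc_i$ are integer vectors with entries of size at most $2\Delta^2$, and they span the space of relations on which $\sigma$ vanishes.

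Let $\bfz$ and $\bfa$ be the weightings in (ii) and (iii).
Their difference lies in this space, so $\bfa = \bfz + \sum_i \lambda_i \bfc_i$ for some real $\lambda_i$.
Then $\bfz + \sum_i \lfloor \lambda_i \rfloor \bfc_i$ is an integer weighting, and each of its entries is within $2n\Delta^2$ of the corresponding entry of $\bfa$.
\end{proof}

We can now say precisely which three levels produce a solution.

\begin{lemma}
\label{lem:levels}
Let $U$ be a set of $m \leq P$ primes in $[P, 2P]$, and let $p_0 \in U$.
Let $Y$, $G$, $D$ and $q$ be positive integers such that
\begin{equation*}
    2 \leq q \leq P, \qquad (q-1) \mid D, \qquad D < 2^m, \qquad 1800P^2m^4 \leq G \leq k/2, \qquad GD \geq 2k.
\end{equation*}
Put $X = GY$ and $Z = DX$.
Then there is a solution with $y = Yp_0$ and
\begin{equation*}
    x_1, \dotsc, x_k \in \{ Xp : p \in U \} \cup \{ Zp : p \in U \} \cup \{ qXp_0 \}.
\end{equation*}
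\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:round} to these $n = 2m+1$ denominators, with $\Delta = 5Pm$.
Let $\bfu_p$, $\bfv_p$ and $\bfw$ be the unit vectors corresponding to $Xp$, $Zp$ and $qXp_0$.

We begin with (i).
The $2m - 1$ vectors
\begin{equation}
\label{eq:relations}
    q\bfw - \bfu_{p_0}, \qquad p\bfu_p - p_0\bfu_{p_0}, \qquad p\bfv_p - p_0\bfv_{p_0} \qquad (p \in U \setminus \{p_0\})
\end{equation}
are linearly independent relations of norm at most $4P$.
The space of relations has dimension $2m$, so we need one more.
The $2^m$ subset sums of $\{1/p : p \in U\}$ are distinct and lie in $[0,1]$, so two of them differ by at most $1/(2^m - 1) \leq 1/D$.
Hence there are $\varepsilon_p \in \{-1,0,1\}$ such that
\begin{equation*}
    \eta = \sum_{p \in U} \frac{\varepsilon_p}{p} \qquad \text{satisfies} \qquad 0 < D\eta \leq 1.
\end{equation*}
For $p \neq p_0$, let $n_p \in [0,p)$ be congruent to $D\varepsilon_p$ modulo $p$, and define $n_{p_0}$ by $\sum_{p \in U} n_p/p = D\eta$.
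Then $n_{p_0}$ is an integer and $|n_{p_0}| \leq 2Pm$.
Thus
\begin{equation*}
    \sum_{p \in U} (n_p \bfv_p - \varepsilon_p \bfu_p)
\end{equation*}
is an integer relation of norm at most $4Pm + m \leq \Delta$.
It is independent of \eqref{eq:relations}, because the linear form that sends each $\bfv_p$ to $1/p$ and the other unit vectors to $0$ vanishes on \eqref{eq:relations} but takes the value $D\eta \neq 0$ here.

For (ii), note that $G/(Xp_0) = 1/y$.
Adding the relations $q\bfw - \bfu_{p_0}$ and $D\bfv_{p_0} - \bfu_{p_0}$ to the vector $G\bfu_{p_0}$ changes the sum of its entries by $q - 1$ and $D - 1$ respectively.
These two numbers are coprime, since $(q-1) \mid D$.
Suitable integer multiples of the two relations therefore make the sum equal to $k$.

For (iii), first give every denominator the weight $2n\Delta^2$.
The total weight used is $E = 2n^2\Delta^2 \leq 450P^2m^4 \leq G/4$.
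All the denominators are at least $Xp_0/2$, so the value used is $\theta/(Xp_0)$ for some $0 \leq \theta \leq 2E \leq G/2$.
It remains to add weights $\alpha, \beta \geq 0$ on $Xp_0$ and $Zp_0$ with
\begin{equation*}
    \alpha + \beta/D = G - \theta \qquad \text{and} \qquad \alpha + \beta = k - E.
\end{equation*}
This is possible because $G - \theta \leq k/2 \leq k - E \leq GD/2 \leq D(G - \theta)$.
\end{proof}

It remains to find many primes that share the same three levels.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $L = \log k$.
Let $\ell$ and $s$ be the least integers with $B^\ell \geq k$ and $B^s \geq 2^r L^{15}$, and set
\begin{equation*}
    I = r\big(\ell + (r+1)s + 2\big) - 1, \qquad P = L^5, \qquad m = \lceil 2(r+1)L \rceil.
\end{equation*}
For $P \leq p \leq 2P$, every element of $M_p$ is at most
\begin{equation}
\label{eq:size}
    2^{r+1} B^I P = O\big(k^r L^{15r(r+1) + 5}\big),
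\end{equation}
which is less than $k^r L^{25r^2}$ for large $k$.
So it suffices to show that every $r$-colouring of the union of these sets has a monochromatic solution.

Fix a prime $p \in [P, 2P]$.
Each level of $M_p$ has $r+1$ elements, so some colour appears on it at least twice.
Assign one such colour to each level.
Some colour $c$ is then assigned to at least $\ell + (r+1)s + 2$ levels, and we let $i_2$ be the highest of them.
At least $(r+1)s + 1$ of these levels are at most $i_2 - \ell - 1$.
Since $s = o(\ell)$, we can partition $\{0, \dotsc, I\}$ into $r+1$ intervals with at most $\ell - 1$ elements each, and one of the intervals contains $s+1$ of those levels.
Taking the lowest and highest of them, we obtain levels $i_0 < i_1 < i_2$, all assigned the colour $c$, with
\begin{equation}
\label{eq:gaps}
    s \leq i_1 - i_0 \leq \ell - 2 \qquad \text{and} \qquad i_2 - i_0 \geq \ell + 1.
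\end{equation}
By the choice of the assigned colours, there are $j_0, j_1, j_2 \in \{0, \dotsc, r\}$ and $g \in [r]$ such that, with
\begin{equation*}
    Y = 2^{j_0}B^{i_0}, \qquad X = 2^{j_1}B^{i_1}, \qquad Z = 2^{j_2}B^{i_2},
\end{equation*}
the four numbers $Yp$, $Xp$, $2^gXp$ and $Zp$ lie in $M_p$ and have colour $c$.
Call $(c, Y, X, Z, g)$ the \emph{record} of $p$.

There are $O(L^3)$ possible records.
By Chebyshev's estimate, the number of primes in $[P, 2P]$ is at least a constant multiple of $L^5/\log L$.
For large $k$, some set $U$ of $m$ primes therefore has a common record $(c, Y, X, Z, g)$.
Put $G = X/Y$, $D = Z/X$ and $q = 2^g$.
By the definition of $B$, both $G$ and $D$ are integers, and $(q-1) \mid D$.
From \eqref{eq:gaps} and $B \geq 2^{r+1}$ we get
\begin{equation*}
    L^{15} \leq 2^{-r}B^s \leq G \leq 2^r B^{\ell-2} \leq k/2 \qquad \text{and} \qquad GD \geq 2^{-r}B^{\ell+1} \geq 2k.
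\end{equation*}
For large $k$ we also have $m, q \leq P$ and $1800P^2m^4 = O(L^{14}) \leq L^{15}$, while \eqref{eq:size} gives $D \leq k^{r+1} < 2^m$.
Lemma~\ref{lem:levels} now provides a solution, all of whose entries have colour $c$.
\end{proof}

\section{An exact result for two colours}
\label{sec:two}

Throughout this section, $k \geq 2^{15}$ and we are given a valid red-blue colouring of $[N]$.
We use two simple facts repeatedly.
First, $1/x$ is the sum of $k$ copies of $1/(kx)$, so
\begin{equation}
\label{eq:flip}
    \text{$x$ and $kx$ have different colours whenever $kx \leq N$.}
\end{equation}
Secondly, we may \emph{split} a term $1/x$ into two copies of $1/(2x)$, or \emph{merge} two such copies.
Either step preserves the value of a sum and changes its number of terms by exactly one.

The stability theorem grows out of a pattern with ten elements.

\begin{lemma}
\label{lem:pattern}
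If $12tk \leq N$, then $3t$, $4t$ and $6t$ have the same colour.
\end{lemma}

\begin{proof}
Divide $\{1,2,3,4,6\}$ into two classes by giving $j$ the colour of $12t/j$.
The reciprocals of $12t/j$ and $12tk/j$ are $kj/(12tk)$ and $j/(12tk)$, and these two numbers have different colours by \eqref{eq:flip}.
As the colouring is valid, neither of the following can occur for $j$ and $j'$ in the same class.
\begin{enumerate}[label=(\alph*)]
    \item The number $kj$ is a sum of $k$ elements of the other class.
    \item The number $k(j - j')$ is a sum of $k-1$ elements of the other class.
\end{enumerate}
Repetitions are allowed in these sums.
Since $k$ is a sum of twos and threes, (a) occurs whenever $2j$ is a sum of two elements of the other class and $3j$ is a sum of three.
We must show that $2$, $3$ and $4$ lie in the same class.
If not, one of them is separated from the other two.

\emph{Suppose that $2$ is separated from $3$ and $4$.}
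If $1$ is with $3$ and $4$, then $1 + 3 = 2 \cdot 2$ and $1 + 1 + 4 = 3 \cdot 2$ give (a).
If $1$ is with $2$, then $k(4 - 3) = (k-2) \cdot 1 + 2$ gives (b).

\emph{Suppose that $3$ is separated from $2$ and $4$.}
If $1$ is with $2$ and $4$, then $2 + 4 = 2 \cdot 3$ and $1 + 4 + 4 = 3 \cdot 3$ give (a).
If $1$ is with $3$, then $k(3 - 1) = (k-2) \cdot 2 + 4$ gives (b).

\emph{Suppose that $4$ is separated from $2$ and $3$.}
If $6$ is with $2$ and $3$, then $2 + 6 = 2 \cdot 4$ and $3 + 3 + 6 = 3 \cdot 4$ give (a).
If $6$ is with $4$, then $k(6 - 4) = (k-3) \cdot 2 + 3 + 3$ gives (b).
\end{proof}

The next lemma passes the colour of $3t$ on to certain numbers between $6t$ and $12t$.

\begin{lemma}
\label{lem:extend}
Suppose that $12tk \leq N$.
If $y$ divides $12tk$ and $k + 6 \leq 12tk/y \leq 2k$, then $y$ has the same colour as $3t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pattern}, we may assume that $3t$, $4t$ and $6t$ are blue.
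Then $3tk$ and $4tk$ are red by \eqref{eq:flip}.
The solutions
\begin{equation*}
    \frac{1}{3t} = \frac{1}{6t} + (k-1) \cdot \frac{1}{6t(k-1)} = \frac{1}{4t} + (k-1) \cdot \frac{1}{12t(k-1)}
\end{equation*}
show that $6t(k-1)$ and $12t(k-1)$ are red too.
Since $12tk/y - k$ is an integer in $[6,k]$, it equals $4\alpha + 3\beta$ for some integers $\alpha, \beta \geq 0$ with $1 \leq \alpha + \beta \leq k/3$.
Hence
\begin{equation*}
    \frac{1}{y} = (k-1) \cdot \frac{1}{12t(k-1)} + \alpha \cdot \frac{1}{3tk} + \beta \cdot \frac{1}{4tk}.
\end{equation*}
Merging $\alpha + \beta - 1$ pairs from the first group leaves exactly $k$ terms, all of them red.
So $y$ is blue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Assume that $3$ is blue, and put $T = N/(12k)$, so that
\begin{equation*}
    11k/48 \leq T \leq (k+9)/4.
\end{equation*}
By Lemma~\ref{lem:pattern}, for each $t \leq T$ the numbers $3t$, $4t$ and $6t$ share a colour.
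Call $t$ \emph{good} if this colour is blue.

We first note that every $t \leq T$ of the form $2^i3^j$ is good.
This is true for $t = 1$, and it follows in general by induction, since $3t = 6(t/2)$ when $2 \mid t$ and $4t = 6(2t/3)$ when $3 \mid t$.

Consecutive terms of $8, 9, 12, 16$ have ratio at most $4/3$, so every interval $[x, 4x/3]$ with $x \geq 8$ contains a number of the form $2^i3^j$.
Thus there are good integers in both $[k/12 + 1, k/6]$ and $[k/6 + 1, 11k/48]$.
Lemma~\ref{lem:extend}, applied to the first with $y = k$ and to the second with $y = 2k$, shows that $k$ and $2k$ are blue.

Now suppose that some $t \leq T$ is not good.
If $2t \leq T$, then $2t$ is not good either, so we may assume that $T/2 < t \leq T$.
The numbers $3tk$ and $6tk$ are blue by \eqref{eq:flip}.
Choose $j \in \{3,4,5\}$ so that $u = (2k - j)/3$ is an integer.
Then
\begin{equation*}
    \frac{1}{3} = jt \cdot \frac{1}{6tk} + u \cdot \frac{1}{2k}.
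\end{equation*}
The number of terms on the right is $jt + u \geq 97k/96 - 5/3 \geq k$.
Merging pairs within each of the two groups creates only the blue terms $1/(3tk)$ and $1/k$, and it can reduce the number of terms to
\begin{equation*}
    \lceil jt/2 \rceil + \lceil u/2 \rceil \leq 23k/24 + 7 \leq k.
\end{equation*}
At some point there are exactly $k$ terms, and we have a blue solution.
This contradiction shows that every $t \leq T$ is good.
\end{proof}

We now deduce the upper bounds in Theorem~\ref{thm:two}.
The lower bounds are proved in Proposition~\ref{prop:two-lower}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose first that $[N]$ has a valid colouring with $N = 3k^2 + 27k$, and that $3$ is blue.
The integer $t = \lceil (k+6)/4 \rceil$ satisfies $12tk \leq N$, so $3t$ is blue by Theorem~\ref{thm:stability}.
Lemma~\ref{lem:extend} with $y = 3k$ shows that $3k$ is blue, contradicting \eqref{eq:flip}.
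Hence $f_2(k) \leq 3k^2 + 27k$.

Now let $k$ not be a power of an odd prime, and suppose that $[3k^2]$ has a valid colouring in which $3$ is blue.
By \eqref{eq:flip}, the number $3k$ is red and $3k^2$ is blue.
By Theorem~\ref{thm:stability}, the numbers $k$, $2k$, $3t$ and $6t$ are blue for all $t \leq k/4$.
We shall write $1/3$ as a sum of $k$ blue terms.
If $k$ is odd, fix a factorisation $k = ab$ with $\gcd(a,b) = 1$ and $a > b \geq 3$.

\smallskip
\noindent\textbf{First case: $k$ is even.}
Lemma~\ref{lem:extend} with $t = \lfloor k/4 \rfloor$ shows that $3k/2$ is blue, and
\begin{equation*}
    \frac{1}{3} = \frac{k}{2} \cdot \frac{1}{3k^2} + \Big(\frac{k}{2} - 1\Big) \cdot \frac{1}{3k/2} + \frac{1}{2k}.
\end{equation*}

\smallskip
\noindent\textbf{Second case: $k$ is odd and $a \geq b^2$.}
The number $3a$ is blue, since either $b = 3$ and $3a = k$, or $a \leq k/4$.
Choose $v \in [b^2 - 1]$ with $va \equiv 1 - b \pmod{b^2}$, and put $m = (va + b - 1)/b^2$.
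Then $v \leq m \leq a$ and
\begin{equation}
\label{eq:second}
    \frac{1}{3} = (k - a) \cdot \frac{1}{3k^2} + (a - m) \cdot \frac{1}{3a} + \frac{v}{3b^2}.
\end{equation}
It suffices to write $v/(3b^2)$ as a sum of $m$ blue terms.
Let $s = \lceil m/(2v) \rceil$ and $t = b^2s$.
As $m \geq v$, we have $vs \leq m \leq 2vs$.
Moreover,
\begin{equation*}
    t \leq a/2 + 2b^2 \leq k/6 + 2k^{2/3} \leq k/4,
\end{equation*}
so $3t$ and $6t$ are blue.
Now $v/(3b^2)$ is the sum of $vs$ copies of $1/(3t)$, and we split $m - vs$ of them.

\smallskip
\noindent\textbf{Third case: $k$ is odd and $a < b^2$.}
Here $b > k^{1/3} \geq 32$, so $a < k/32$.
Let $s = \lfloor b/12 \rfloor + 1$ and $t = bs$.
Then $t \leq k/12 + \sqrt{k} \leq k/4$, and $12tk/b^2 = 12sa$ is an integer between $k + a$ and $k + 12a$.
By Lemma~\ref{lem:extend}, the number $b^2$ is blue.

Choose $0 \leq v < b$ with $av \equiv 2 \pmod{b}$.
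Then $h = (b - 6 + 3av)/b$ is an integer with $0 < h \leq 3a + 1 \leq k/4$, and
\begin{equation*}
    (k - 6a) \cdot \frac{1}{3k^2} + v \cdot \frac{1}{b^2} = \frac{h}{3k}.
\end{equation*}
Since $a$ and $b$ are coprime and $2(k - h) \geq ab$, we can write $2(k-h) = ub + u'a$ with integers $u, u' \geq 0$.
Note that $u + u' \leq 2k/b = 2a$.
We obtain
\begin{equation*}
    \frac{1}{3} = (k - 6a) \cdot \frac{1}{3k^2} + v \cdot \frac{1}{b^2} + \Big( u \cdot \frac{1}{6a} + u' \cdot \frac{1}{6b} \Big),
\end{equation*}
a sum of fewer than $k$ blue terms in which the bracket has value $(k-h)/(3k) \geq 1/4$.
We now split terms inside the bracket, all of which have the form $1/(6t')$.
As long as the whole sum has fewer than $k$ terms, the bracket has fewer than $6a$, so one of them has $t' < 4a \leq k/8$.
Splitting this term produces two copies of $1/(6 \cdot 2t')$, which are blue.
We therefore reach exactly $k$ blue terms.

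\smallskip
In each case we have found a blue solution, so $f_2(k) \leq 3k^2$.
\end{proof}

\section{Colourings with no monochromatic solutions}
\label{sec:colourings}

The colouring that gives $f_r(k) \geq k^r$ cuts the logarithmic scale into $r$ equal pieces.
It can be improved by starting these pieces later, and covering the initial gap with colours whose main intervals lie far above it.
Colours are reused in a similar way for the equation $xy = z$ in~\cite{ACOS}.
For two colours, the resulting bounds are due to Gaiser and Ramezanpour~\cite{GR}, and we include the short proof.

\begin{proposition}
\label{prop:two-lower}
We have $f_2(k) \geq 3k^2$ for all $k \geq 3$, with strict inequality if $k$ is a power of an odd prime.
\end{proposition}

\begin{proof}
Colour $[3, 3k)$ blue and $\{1,2\} \cup [3k, 3k^2)$ red.
By \eqref{eq:max}, a monochromatic solution must be red and have $y \in \{1,2\}$.
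The terms with $x_i \geq 3k$ contribute at most $1/3$ in total.
If $y = 2$, there are no other terms.
If $y = 1$, then there is at most one other term, namely $1/2$, because $k \geq 3$.
In both cases the sum is less than $1/y$, so the colouring is valid.

Now let $k = p^e$ with $p$ an odd prime, and colour $3k^2$ blue as well.
A monochromatic solution must be blue, have $y < 3k$, and use the term $1/(3k^2)$ some number $n \geq 1$ of times.
We cannot have $n = k$, as this would give $y = 3k$.
So $p^e \nmid n$, and the reduced denominator of $n/(3k^2)$ is divisible by $p^{e+1}$.
This is impossible, since $y$ and all the other denominators are less than $3k \leq p^{e+1}$.
\end{proof}

From the third colour onwards, the main interval of a colour is so high that $k$ of its reciprocals sum to at most $1/k$.
Such a colour can also take an initial interval whose endpoints have an unbounded ratio.

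\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\lambda = \lfloor \log k/(r \log\log k) \rfloor$ and $m = \lambda^{r-2}$.
For large $k$ we have $2 \leq \lambda \leq \log k$, and so $m^\lambda < k$.
Give colour $i$ to the interval $[mk^{i-1}, mk^i)$ for $1 \leq i \leq r$, and also to the interval
\begin{equation*}
    J_i = [\lambda^{i-3}, \lambda^{i-2})
\end{equation*}
for $3 \leq i \leq r$.
This colours all of $[1, mk^r)$.

Suppose that there is a solution in colour $i$.
By \eqref{eq:max}, we must have $i \geq 3$ and $y \in J_i$.
Every $x \in J_i$ is less than $\lambda y$, so fewer than $\lambda$ of the denominators $x_1, \dotsc, x_k$ lie in $J_i$.
Let $\rho$ be the sum of the remaining terms.
There is at least one of these, and their denominators are at least $mk^2$, so $0 < \rho \leq 1/k$.
On the other hand, $\rho$ is obtained from $1/y$ by subtracting at most $\lambda - 1$ reciprocals of elements of $J_i$.
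It is therefore a fraction with denominator at most $m^\lambda < k$, which is a contradiction.
Hence $f_r(k) \geq mk^r$.
\end{proof}

\section{Remarks and open questions}
\label{sec:remarks}

For $r \geq 3$, we have not determined the power of the logarithm in $f_r(k)$.
Theorems~\ref{thm:upper} and~\ref{thm:lower} place it between $r - 2$ and $25r^2$.
The constant $25$ has not been optimised, but the quadratic dependence is built into the proof, which allows each colour to waste $s$ levels in each of $r+1$ intervals.

\begin{question}
Is it true that $f_r(k) = k^r (\log k)^{r - 2 + o(1)}$ for every fixed $r \geq 3$?
\end{question}

\subsection{Odd prime powers}

When $k$ is a large power of an odd prime, Theorem~\ref{thm:two} shows that $f_2(k) - 3k^2$ is positive and at most $27k$.
The proof of Proposition~\ref{prop:two-lower} suggests that this difference depends on the prime factors of the integers just above $3k^2$.

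\begin{question}
Is $f_2(k) - 3k^2$ unbounded? Is it $k^{o(1)}$?
\end{question}

\subsection{Distinct denominators}

Our solutions use at most $O(\log k)$ different denominators, most of them many times over.
The lower bounds remain valid if $x_1, \dotsc, x_k$ are required to be distinct, but our upper bounds do not apply to that problem.

\begin{question}
For fixed $r \geq 2$, does every $r$-colouring of an initial interval of length $k^{r + o(1)}$ contain a monochromatic solution of \eqref{eq:main} with $x_1, \dotsc, x_k$ distinct?
\end{question}

\end{document}
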